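\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\F}{\mathbb{F}_2}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}

\title{A short proof of the $H$-space theorem for random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $H$ be a strictly $2$-balanced graph. Dubroff and Kahn proved that, with high probability, if the copies of $H$ cover the edges of $G_{n,p}$, then they span as much of its edge space as parity allows. We give a short proof that uses only linear algebra and the inequalities of Janson, Harris and Chernoff. The argument applies to all stages of the random graph process at once, so it also proves the hitting time conjecture of Dubroff and Kahn.
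\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to give a short proof of Theorem~\ref{DKthm} below, in the stronger form of Theorem~\ref{process}. We begin with the definitions.

Identify the sets of edges of a graph $G$ with the vectors of its \emph{edge space} $\cE(G)=\F^{E(G)}$. Call a graph \emph{Eulerian} if all its degrees are even. The Eulerian subgraphs of $G$ form the \emph{cycle space} $\cC(G)$, and the subgraphs with an even number of edges form a subspace $\cD(G)$. For a fixed graph $H$, with $v_H$ vertices and $e_H\ge 1$ edges, the \emph{$H$-space} $\cC_H(G)$ is the span of the copies of $H$ in $G$. It is contained in
\[
\cW_H(G):=\begin{cases}
\cC(G) & H\text{ Eulerian, } e_H \text{ odd},\\
\cC(G)\cap\cD(G) & H\text{ Eulerian, } e_H \text{ even},\\
\cE(G) & H\text{ not Eulerian, } e_H \text{ odd},\\
\cD(G) & H\text{ not Eulerian, } e_H \text{ even}.
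\end{cases}
\]
Baron and Kahn \cite{BK} observed that the two spaces coincide for complete graphs.

\begin{thm}\label{complete}
If $m\ge v_H+2$, then $\cC_H(K_m)=\cW_H(K_m)$.
\end{thm}

In a random graph the evident obstacle to equality is an edge that belongs to no copy of $H$. Write $\cT_H$ for the class of graphs $G$ with $\cC_H(G)=\cW_H(G)$, and $\cQ_H$ for the class of graphs whose edges are all covered by copies of $H$. Put $d_2(J)=(e_J-1)/(v_J-2)$ if $v_J\ge3$, and $d_2(J)=0$ otherwise. Then $H$ is \emph{strictly $2$-balanced} if $v_H\ge 3$ and $d_2(J)<d_2(H)$ for every proper subgraph $J$ of $H$. The following is the main result of Dubroff and Kahn \cite[Theorem 1.4]{DK}. It had been proved for triangles by DeMarco, Hamm and Kahn \cite{DHK}, and for longer odd cycles in \cite{BK}.

\begin{thm}\label{DKthm}
If $H$ is strictly $2$-balanced, then $\max_p\pr(G_{n,p}\in\cQ_H\setminus\cT_H)\to0$ as $n\to\infty$.
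\end{thm}

Give the edges $e$ of $K_n$ independent labels $\lambda_e$, uniform on $[0,1]$, and let $G_p=\{e:\lambda_e\le p\}$. As $p$ increases, $G_p$ runs through the usual random graph process. We prove the following statement, which is \cite[Conjecture 1.5]{DK}. Here ``w.h.p.'' means with probability $1-o(1)$.

\begin{thm}\label{process}
If $H$ is strictly $2$-balanced, then w.h.p.\ there is no $p\in[0,1]$ with $G_p\in\cQ_H\setminus\cT_H$.
\end{thm}

\noindent
Since $G_p$ has the law of $G_{n,p}$, this implies Theorem~\ref{DKthm}.

\medskip\noindent
\emph{Relation to earlier work.}
The proof in \cite{DK}, like that in \cite{BK}, studies a smallest member $F$ of $\cC_H(G)^\perp\setminus\cW_H(G)^\perp$. A stability theorem based on hypergraph containers shows that $F$ is small. Most of the work then goes into excluding small $F$, which needs estimates strong enough for a union bound over all candidates. Large $p$ and the case $H=K_3$ need separate arguments.

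We treat all members of $\cC_H(G)^\perp$ together. Using linearity, we show that a negligible initial part of the process determines \emph{one} nearly complete graph $D$ on which each of them, at every later time, agrees with a member of $\cW_H(G)^\perp$. The remaining edges are then random relative to $D$, and a first moment calculation finishes the proof. No containers, upper tail bounds for subgraph counts, or results of \cite{BK,DHK,DK} are assumed.

Several ideas are borrowed. Bridges and the passage to orthogonal complements are as in \cite{DK}, and the second moment calculation in Section~\ref{easy} is essentially the one given there. For triangles, \cite[Section 9]{DHK} predicts $F$ from its restriction to a sparse first round of edges, and beats the number of such restrictions by applying Janson's inequality to a second round. Our Lemma~\ref{span} combines that device with the standard fact that a random word of a binary linear code is nonzero, on average, on half of the code's support. The order of the steps (almost all pairs, then all vertices, then isolated exceptional edges) follows the work of \L uczak and Peled \cite{LP} on random $2$-complexes, which builds on Hoffman, Kahle and Paquette \cite{HKP}. The graph $D$ plays the role of the homological shadow in \cite{LP}, or of the rigidity closure in \cite{LNPR}.

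\medskip\noindent
\textbf{\emph{Outline.}}
Section~\ref{main} states four lemmas and deduces Theorem~\ref{process} from them. Section~\ref{tools} lists the inequalities we use and reproves Theorem~\ref{complete}. Section~\ref{copies} contains our two applications of Janson's inequality. The two routine lemmas are proved in Section~\ref{easy}, and the two main ones in Sections~\ref{pfdense} and~\ref{pfspanning}. Section~\ref{forests} deals with the two strictly $2$-balanced forests.

\medskip\noindent
\textbf{\emph{Usage.}}
We write $V=V(K_n)$, $v=v_H$ and $k=e_H$. We let $d>0$ be the degree of some vertex of $H$, chosen to be odd if $H$ is not Eulerian. A \emph{pair} is an edge of $K_n$, a \emph{copy} is a copy of $H$, and $N_K(x)$ is the neighborhood of $x$ in $K$. Graphs are often identified with their edge sets. Implied constants may depend on $H$, and $n$ is large. Every $o(\cdot)$ stands for a deterministic bound, uniform over the vertices, pairs and conditionings under discussion.

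\section{Main points for the proof of Theorem~\ref{process}}\label{main}

\subsection{Edge space basics}

For $f:E(K_n)\to\F$ and a set of pairs $J$, put $f(J)=\sum_{e\in J}f(e)$. This is linear in $J$. Call $f$ a \emph{solution on $G$} if $f(K)=0$ for every copy $K\subseteq G$. Call $f$ \emph{trivial} if
\begin{equation}\label{triv}
f(xy)=c+a(x)+a(y)\qquad\text{for all pairs }xy,
\end{equation}
where $c\in\F$ and $a:V\to\F$, with $c=0$ if $k$ is odd and $a\equiv0$ if $H$ is not Eulerian. The same definitions apply to any vertex set in place of $V$.

The trivial functions form a vector space and are solutions on every graph. Since $\cC(G)^\perp$ consists of the cuts and $\cD(G)^\perp$ of the constants, the restrictions of the trivial functions to $G$ make up $\cW_H(G)^\perp$. Therefore
\begin{equation}\label{dual}
G\in\cT_H\iff\text{every solution on $G$ agrees on $G$ with a trivial function.}
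\end{equation}

A \emph{bridge on} a pair $e$ is an edge set $K\setminus\{e\}$, where $K$ is a copy in $K_n$ containing $e$. If $f$ is a solution on $G$, then
\begin{equation}\label{bridge}
f(e)=f(B)\qquad\text{whenever $e\in G$ and $B\subseteq G$ is a bridge on $e$.}
\end{equation}

The central definition is the following. For $G^*,D\subseteq K_n$, say that $G^*$ \emph{controls} $D$ if
\begin{quote}
for every $G\supseteq G^*$, each solution on $G$ agrees on $G\cap D$ with some trivial function.
\end{quote}
This property persists when $G^*$ grows or $D$ shrinks. In our applications $G^*$ is sparse and $D$ is dense.

\subsection{Structure of the proof}

Fix a strictly $2$-balanced $H$. It has at least two edges, since $d_2(H)>0$. It has no isolated vertex, since deleting one would increase $d_2$. If $H$ is a matching, then $d_2(H)=1/2$, so $H$ is the two-edge matching $2K_2$. Otherwise $H$ contains the two-edge path $P_2$, so $H=P_2$ or $d_2(H)>1$.

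\emph{Until Section~\ref{forests} we assume $d_2(H)>1$.} Then $H$ has minimum degree at least $2$, since deleting a vertex of degree $1$ would increase $d_2$.

Let $N=\Theta(n^{v-2})$ be the number of bridges on a given pair, and set
\[
p_0=n^{-1/d_2(H)},\qquad L=\log(n^2p_0),\qquad \Lambda(p)=Np^{k-1}=\Theta\big((p/p_0)^{k-1}\big).
\]
Thus $\log n\le L\le2\log n$, and $\Lambda(p)$ is the expected number of bridges on a given pair in $G_{n,p}$. Define $p_1<p_2$ by
\[
\Lambda(p_1)=0.8L,\qquad \Lambda(p_2)=3\log n.
\]
Both are of order $p_0(\log n)^{1/(k-1)}$. The first lemma disposes of the times before $p_1$.

\begin{lemma}\label{early}
W.h.p.\ no $G_p$ with $p\le p_1$ and at least one edge lies in $\cQ_H$.
\end{lemma}

Call a subgraph $D$ of $K_n$ \emph{full} if its minimum degree is at least $(1-o(1))n$. Its vertex set may omit $o(n)$ vertices of $V$. The next two lemmas are the heart of the proof, the first being a step toward the second.

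\begin{lemma}\label{dense}
If $p\gg p_0$, then w.h.p.\ $G_{n,p}$ controls a full graph.
\end{lemma}

\begin{lemma}\label{spanning}
If $p\gg p_0$, then w.h.p.\ $G_{n,p}$ controls a full graph with vertex set $V$.
\end{lemma}

The last lemma says that little is lost by looking for bridges only inside such a graph.

\begin{lemma}\label{late}
Let $q\ll p_1$, and let $D$ be a full graph with vertex set $V$ that is determined by $G_q$. Then w.h.p.
\begin{itemize}
\item[(a)] in each copy $K\subseteq G_{p_2}$, at most one edge has no bridge in $G_{p_1}\cap D$;
\item[(b)] every pair has a bridge in $G_{p_2}\cap D$.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{process} when $d_2(H)>1$]
Choose $q$ with $p_0\ll q\ll p_1$. Let $D$ be the graph that Lemma~\ref{spanning} provides for $G_q$ (and $D=K_n$ if there is none). W.h.p.\ $G_q$ controls $D$ and the conclusions of Lemmas~\ref{early} and~\ref{late} hold. Assume all this, and let $G=G_p\in\cQ_H$. The edgeless graph is in $\cT_H$, so we may assume $p>p_1$.

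Let $f$ be a solution on $G$. After subtracting a trivial function, we have $f=0$ on $G\cap D$. By \eqref{bridge}, $f$ then vanishes on each edge of $G$ that has a bridge in $G\cap D$. If $p\ge p_2$, this is every edge of $G$, by (b). If $p<p_2$, any remaining edge $e\in G$ lies in a copy $K\subseteq G$, because $G\in\cQ_H$. By (a), $f$ vanishes on the other edges of $K$, so $f(e)=f(K)=0$. In both cases $f=0$ on $G$, and $G\in\cT_H$ by \eqref{dual}.
\end{proof}

\section{Tools}\label{tools}

\subsection{Deviation and correlation}

The following three facts can be found in \cite[Chapter 2]{JLR}. Let $\mathcal A$ be a nonempty family of sets of pairs, and let $X$ be the number of its members contained in $G_{n,p}$. Put $\mu=\E X$ and $\overline\Delta=\sum p^{|A\cup A'|}$, where the sum is over all $(A,A')\in\mathcal A^2$ with $A\cap A'\ne\emptyset$, including $A=A'$. \emph{Janson's inequality} is the first bound in
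\begin{equation}\label{janson}
\pr(X=0)\le\exp[-\mu^2/\overline\Delta]\le\exp[-\mu+(\overline\Delta-\mu)].
\end{equation}
The second bound follows from $(\overline\Delta-\mu)^2\ge0$. In the other direction, \emph{Harris's inequality} gives
\begin{equation}\label{harris}
\pr(X=0)\ge\prod_{A\in\mathcal A}(1-p^{|A|}).
\end{equation}
By \emph{Chernoff's inequality}, a binomial random variable with mean at most $m$ exceeds $2m$ with probability at most $e^{-m/3}$.

\subsection{The complete graph}

\begin{proof}[Proof of Theorem~\ref{complete}]
By \eqref{dual}, we must show that each solution $f$ on $K_m$ is trivial. Fix distinct vertices $x,y$, and put $h(z)=f(xz)+f(yz)$ for the other $m-2$ vertices $z$. For any $d$-set $S$ of these, there is a copy $K$ avoiding $y$ with $N_K(x)=S$. Comparing $K$ with the copy obtained by replacing $x$ with $y$, we get $\sum_{z\in S}h(z)=0$. Since $m-2>d$, it follows that $h$ is constant, and that $h\equiv0$ if $d$ is odd.

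As $h$ is constant, triangles that share an edge have the same $f$-sum. So all triangles have the same sum, say $c$. Fixing a vertex $u$, we get \eqref{triv} with $a(u)=c$ and $a(x)=f(ux)$ for $x\ne u$. If $H$ is not Eulerian, then $h\equiv0$ for all $x,y$, so $f$ is constant and we may take $a\equiv0$ instead. In either case, evaluating $f$ on a copy gives $kc=0$.
\end{proof}

\section{Copies and bridges}\label{copies}

For $R\subseteq V$ and a pair $e\subseteq R$, call a bridge on $e$ \emph{$R$-clean} if its only vertices in $R$ are the ends of $e$. Such a bridge has no edge inside $R$.

\begin{lemma}\label{nobridge}
Let $p_0\le p\le p_2$, and let $D\subseteq K_n$ have minimum degree at least $(1-\eta)n$. Let $e_1,\dots,e_t$ be distinct pairs inside a set $R\subseteq V(D)$ with $|R|\le2\log n$. Then the probability that no $e_i$ has an $R$-clean bridge in $G_{n,p}\cap D$ is at most
\[
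\exp[-(1-O(\eta))\,t\Lambda(p)+o(1)].
\]
\end{lemma}

\begin{proof}
Write $\Lambda=\Lambda(p)$, and note that $t\Lambda=O(\log^3n)$. We apply \eqref{janson} to the family of all $R$-clean bridges on $e_1,\dots,e_t$ that are contained in $D$. Since $H$ has minimum degree at least $2$, a bridge on $e_i$ touches both ends of $e_i$, so different $e_i$ contribute different members.

The graph $D$ misses at most $\eta n$ pairs at each end of $e_i$, and each of these lies in $O(n^{v-3})$ bridges on $e_i$. It misses $O(\eta n^2)$ pairs disjoint from $e_i$, and each of these lies in $O(n^{v-4})$ bridges on $e_i$. Finally, $O(|R|n^{v-3})$ bridges on $e_i$ are not $R$-clean. Hence
\[
\mu\ge(1-O(\eta))\,t\Lambda-o(1).
\]

It remains to show that $\overline\Delta-\mu=o(1)$. Suppose that distinct members $B,B'$ share $j\ge1$ edges, and share $\ell$ vertices outside $R$, so $\ell\ge1$. Let $B$ be a bridge on $e$. The shared edges together with $e$ form a proper subgraph of the copy $B\cup\{e\}$, on the $\ell$ shared vertices and the two ends of $e$. Strict $2$-balance gives $j/\ell<d_2(H)$. Thus $n^\ell p^j\ge n^\gamma$ for some $\gamma=\gamma(H)>0$. The terms with given $\ell$ and $j$ therefore contribute
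\[
O\big(t^2n^{2(v-2)-\ell}p^{2(k-1)-j}\big)=O(t^2\Lambda^2n^{-\gamma})=o(1).\qedhere
\]
\end{proof}

\begin{cor}\label{reach}
Let $p_0\ll q\le p_2$, let $D$ be full, and let $x\in V(D)$. With probability $1-o(1/n)$, there are $(1-o(1))n$ vertices $y\in V(D)$ such that $xy$ has a bridge in $G_{n,q}\cap D$.
\end{cor}

\begin{proof}
Let $X$ count the $y\in V(D)\setminus\{x\}$ with no such bridge. Put $t=\lceil\log n\rceil$ and $\Lambda=\Lambda(q)$, so that $\Lambda\to\infty$. Lemma~\ref{nobridge}, applied to $t$ pairs at $x$, gives
\[
\E[X(X-1)\cdots(X-t+1)]\le n^te^{-t\Lambda/2}.
\]
By Markov's inequality, $\pr(X\ge t+ne^{-\Lambda/4})\le e^{-t\Lambda/4}=o(1/n)$.
\end{proof}

The next lemma says that if the copies are labeled by vectors from a space of small dimension, then the labels seen in a random graph span almost all labels.

\begin{lemma}\label{span}
Let $r\ge p_0$, and let $\cK$ be a family of copies in $K_n$. Let $(w_K)_{K\in\cK}$ be vectors in an $\F$-space of dimension at most $m$. With probability at least $1-e^{-m}$, all but $O(mn^{v-2}/r)$ copies $K\in\cK$ have $w_K$ in
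\[
M:=\operatorname{span}\{w_{K'}:K'\in\cK,\ K'\subseteq G_{n,r}\}.
\]
\end{lemma}

\begin{proof}
If two copies share $\ell$ vertices and $j\ge1$ edges, then $j-1\le(\ell-2)d_2(H)$, so $n^{v-\ell}r^{k-j}\le n^{v-2}r^{k-1}$. Hence any family $\mathcal A$ of copies has $\mu=|\mathcal A|r^k$ and $\overline\Delta\le C\mu n^{v-2}r^{k-1}$, where $C=C(H)$. By \eqref{janson},
\begin{equation}\label{miss}
\pr(G_{n,r}\text{ contains no member of }\mathcal A)\le\exp[-|\mathcal A|r/(Cn^{v-2})].
\end{equation}

For a linear functional $\varphi$, let $\cK_\varphi=\{K\in\cK:\varphi(w_K)=1\}$. Put $s=2Cmn^{v-2}/r$. If $\varphi$ vanishes on $M$, then $G_{n,r}$ contains no member of $\cK_\varphi$. When $|\cK_\varphi|\ge s$, this has probability at most $e^{-2m}$ by \eqref{miss}. There are at most $2^m$ functionals. So with probability at least $1-e^{-m}$, every $\varphi$ that vanishes on $M$ has $|\cK_\varphi|<s$.

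Suppose this holds, and choose $\varphi$ uniformly from the functionals that vanish on $M$. If $w_K\notin M$, then $\varphi(w_K)=1$ with probability $1/2$. Hence $|\{K:w_K\notin M\}|=2\,\E_\varphi|\cK_\varphi|<2s$.
\end{proof}

\section{Two routine lemmas}\label{easy}

\begin{proof}[Proof of Lemma~\ref{early}]
Let $s=p_0/\log n$. Given the first edge of the process and its label, the other pairs lie in $G_s$ independently, each with probability at most $s$. So the first edge has a bridge in $G_s$ with probability at most $\Lambda(s)=o(1)$. This handles $p\le s$.

For $s\le p\le p_1$, it suffices to find one edge of $G_s$ that has no bridge in $G_{p_1}$. Let $Z_e$ indicate that $e$ is such an edge, and let $Z=\sum_eZ_e$. By \eqref{harris},
\[
\E Z_e\ge s(1-p_1^{k-1})^N=s\exp[-\Lambda(p_1)-o(1)],
\]
so $\E Z=\Omega(e^{0.2L}/\log n)\to\infty$. For $e\ne e'$, apply Lemma~\ref{nobridge} with $R=e\cup e'$, $D=K_n$ and $\eta=1/n$. Since $R$-clean bridges use neither $e$ nor $e'$, we get
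\begin{equation}\label{second}
\E Z_eZ_{e'}\le s^2\exp[-2\Lambda(p_1)+o(1)].
\end{equation}
Thus $\E Z^2\le(1+o(1))(\E Z)^2$, and $Z>0$ w.h.p.\ by Chebyshev's inequality.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{late}]
Condition on $G_q$. This fixes $D$ and leaves the labels independent. For $i=1,2$, each pair now lies in $G_{p_i}$ with probability at least $p_i-q$, and $\Lambda(p_i-q)\sim\Lambda(p_i)$. So we may use Lemma~\ref{nobridge} with $p=p_i-q$. In particular, (b) fails with probability at most $n^2\exp[-(3-o(1))\log n]=o(1)$.

For (a), fix a copy $K\subseteq K_n$ and distinct edges $e,e'\in K$. The event that neither edge has a $V(K)$-clean bridge in $G_{p_1}\cap D$ has conditional probability at most $\exp[-(1.6-o(1))L]$. It involves no pair inside $V(K)$, so it is conditionally independent of $\{K\subseteq G_{p_2}\}$. Now average over $G_q$ and sum over $K,e,e'$. The probability that (a) fails is at most
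\[
O(n^vp_2^k)\exp[-(1.6-o(1))L].
\]
This is $o(1)$, because $n^vp_2^k=n^2p_0(p_2/p_0)^k=e^{(1+o(1))L}$.
\end{proof}

\section{Proof of Lemma~\ref{dense}}\label{pfdense}

We may assume $p\le p_2$. Put $r=p/2$ and $q=\sqrt{p_0r}$, so that $p_0\ll q\ll r$. Let $G'$ and $G''$ be independent, with the laws of $G_{n,q}$ and $G_{n,r}$. Since $q+r\le p$, it suffices to show that w.h.p.\ $G'\cup G''$ controls a full graph.

\medskip\noindent
\emph{Choosing $D$.}
Let $A$ be the set of pairs that have a bridge in $G'$, and choose one such bridge $B_e$ for each $e\in A$. By Corollary~\ref{reach}, applied to $K_n$ at every vertex, w.h.p.\ $A$ contains all but $o(n^2)$ pairs. Also $|G'|\le n^2q$ w.h.p. Fix $G'$ with these properties.

Let $\cK$ be the family of copies contained in $A$. It includes all but $o(n^v)$ copies in $K_n$. For $K\in\cK$ set
\[
w_K=\sum_{e\in K}B_e\in\cE(G').
\]
Call a copy $K$ \emph{good} if $K\in\cK$ and $w_K$ lies in the span of $\{w_{K'}:K'\in\cK,\ K'\subseteq G''\}$. By Lemma~\ref{span} with $m=n^2q$, w.h.p.\ the number of copies that are not good is $o(n^v)+O(n^vq/r)=o(n^v)$. Fix such a $G''$.

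Call a set of $v+2$ vertices \emph{good} if every copy inside it is good. All pairs inside a good set belong to $A$, and all but $o(n^{v+2})$ sets of this size are good. By averaging, there is a set $U$ of $v$ vertices for which
\[
D=\{xy:\ x,y\notin U\text{ and }U\cup\{x,y\}\text{ is good}\}
\]
contains all but $o(n^2)$ pairs.

\medskip\noindent
\emph{$G'\cup G''$ controls $D$.}
Let $f$ be a solution on some $G\supseteq G'\cup G''$. Define $g(e)=f(B_e)$ for $e\in A$. Then $g=f$ on $G\cap A$ by \eqref{bridge}, and $g(K)=f(w_K)$ for all $K\in\cK$. If $K\in\cK$ lies in $G''$, then $f(w_K)=g(K)=f(K)=0$. By linearity,
\[
g(K)=f(w_K)=0\qquad\text{for every good copy }K.
\]
So by Theorem~\ref{complete}, $g$ is trivial on the complete graph on $U\cup\{x,y\}$ for each $xy\in D$.

The constant $c$ in \eqref{triv} equals the sum over any triangle. Since $U$ contains a triangle, all these sets have the same $c$, and $c=0$ if $k$ is odd. Fix $u\in U$. For all $xy\in D$ we have
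\[
g(xy)=c+g(ux)+g(uy),
\]
and $g(xy)=c$ if $H$ is not Eulerian. Thus $g$ agrees on $D$ with a single trivial function, and $f$ agrees with that function on $G\cap D$.

\medskip\noindent
\emph{Making $D$ full.}
Say $D$ misses at most $\eta^2n^2/2$ pairs, where $\eta=o(1)$. At most $\eta n$ vertices lie in more than $\eta n$ missing pairs. Deleting these vertices leaves a full graph, which is still controlled. \qed

\section{Proof of Lemma~\ref{spanning}}\label{pfspanning}

We repeat the preceding argument at each deleted vertex $x$. The only unknowns are now the values on the edges at $x$, so the dimension in Lemma~\ref{span} drops by a factor of order $n$, as does the number of relevant copies.

Again assume $p\le p_2$. Put $r=p/3$ and $q=\sqrt{p_0r}$. Let $G^*$, $G'$ and $G''$ be independent, with the laws of $G_{n,r}$, $G_{n,q}$ and $G_{n,r}$. It suffices to treat their union. By Lemma~\ref{dense}, we may fix $G^*$ and a full graph $D$ that it controls. Let $W=V(D)$.

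\medskip\noindent
\emph{Choosing neighbors for $x\in V\setminus W$.}
The graph $D_x=D\cup\{xy:y\in W\}$ is full. Let $Y_x$ be the set of $y\in W$ such that $xy$ has a bridge in $G'\cap D_x$. For $y\in Y_x$ choose one such bridge $B_{xy}$, and let $b_{xy}$ be the set of its edges at $x$. Thus
\begin{equation}\label{rest}
B_{xy}\setminus b_{xy}\subseteq G'\cap D.
\end{equation}
Note that $nq\ge n^{\Omega(1)}$, since $d_2(H)>1$. By Corollary~\ref{reach} and Chernoff's inequality, with probability $1-o(1/n)$ we have $|Y_x|=(1-o(1))n$ and $x$ has degree at most $2nq$ in $G'$. Suppose so.

Let $\cK_x$ be the family of copies through $x$ in $D\cup\{xy:y\in Y_x\}$. It includes all but $o(n^{v-1})$ of the copies through $x$ in $K_n$. For $K\in\cK_x$ set
\[
w_K=\sum_{y\in N_K(x)}b_{xy}.
\]
These vectors are supported on the edges of $G'$ at $x$. Call $K$ \emph{good} if $K\in\cK_x$ and $w_K$ lies in the span of $\{w_{K'}:K'\in\cK_x,\ K'\subseteq G''\}$. By Lemma~\ref{span} with $m=2nq$, with probability $1-o(1/n)$ the number of copies through $x$ that are not good is $o(n^{v-1})+O(n^{v-1}q/r)=o(n^{v-1})$. Suppose this too.

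Call a $d$-set $S\subseteq V\setminus\{x\}$ \emph{good} (for $x$) if $S=N_K(x)$ for some good $K$. Each $d$-set is the neighborhood of $x$ in $\Omega(n^{v-1-d})$ copies, so all but $o(n^d)$ of the $d$-sets are good. By averaging, there is a $(d-1)$-set $T_x$ for which
\[
Z_x=\{y\notin T_x:\ T_x\cup\{y\}\text{ is good}\}\subseteq Y_x
\]
has size $(1-o(1))n$. Being this large, $Z_x$ also contains a good $d$-set.

By a union bound, w.h.p.\ this construction succeeds for every $x\in V\setminus W$. Then
\[
D^+=D\cup\{xy:\ x\in V\setminus W,\ y\in Z_x\}
\]
is a full graph with vertex set $V$.

\medskip\noindent
\emph{$G^*\cup G'\cup G''$ controls $D^+$.}
Let $f$ be a solution on some $G\supseteq G^*\cup G'\cup G''$. After subtracting a trivial function, we have $f=0$ on $G\cap D$. Fix $x\notin W$, and define $h(y)=f(b_{xy})$ for $y\in Y_x$. By \eqref{rest} and \eqref{bridge},
\begin{equation}\label{predict}
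h(y)=f(B_{xy})=f(xy)\qquad\text{if $y\in Y_x$ and $xy\in G$.}
\end{equation}
If $K\in\cK_x$ lies in $G''$, then its edges away from $x$ are in $G\cap D$, and so
\[
f(w_K)=\sum_{y\in N_K(x)}h(y)=\sum_{y\in N_K(x)}f(xy)=f(K)=0.
\]
By linearity $f(w_K)=0$ for every good $K$. In other words, $h$ sums to zero on every good $d$-set.

Hence $h$ takes the constant value $a(x):=\sum_{z\in T_x}h(z)$ on $Z_x$. Since $Z_x$ contains a good $d$-set, $d\cdot a(x)=0$, so $a(x)=0$ if $H$ is not Eulerian. Put $a=0$ on $W$. Then $xy\mapsto a(x)+a(y)$ is a trivial function. It agrees with $f$ on $G\cap D$, where both vanish, and on the rest of $G\cap D^+$ by \eqref{predict}. \qed

\section{The two forests}\label{forests}

It remains to prove Theorem~\ref{process} for $H=2K_2$ and $H=P_2$. In both cases the trivial functions are the constants.

Let $H=2K_2$. A solution on $G$ takes equal values on disjoint edges of $G$. So it is constant on $G$ if $G$ is a matching. The same holds if $G$ contains three disjoint edges, since every edge is disjoint from one of them. W.h.p.\ the first three edges of the process are disjoint, and then $G_p\in\cT_H$ for all $p$.

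Let $H=P_2$. A solution on $G$ is constant on each component of $G$, and $\cQ_H$ says that there is no isolated edge. So a graph in $\cQ_H\setminus\cT_H$ has two components with at least three vertices each. The definitions of Section~\ref{main} give $N=2(n-2)$, $p_1\sim0.4(\log n)/n$ and $p_2\sim1.5(\log n)/n$.

Lemma~\ref{early} remains valid, because its proof used Lemma~\ref{nobridge} only for \eqref{second}, which is now immediate: $\E Z_eZ_{e'}$ is zero if $e$ and $e'$ meet, and is at most $s^2(1-p_1)^{4(n-4)}$ otherwise. This handles $p\le p_1$. By the Erd\H{o}s--R\'enyi theorem \cite{ER}, $G_{p_2}$ is connected w.h.p., which handles $p\ge p_2$. If $G_p\in\cQ_H\setminus\cT_H$ for some $p\in[p_1,p_2]$, then some set of $j$ vertices, with $3\le j\le n/2$, is connected in $G_{p_2}$ and has no edge to its complement in $G_{p_1}$. The expected number of such sets is at most
\[
\sum_{3\le j\le n/2}\binom nj j^{j-2}p_2^{\,j-1}(1-p_1)^{j(n-j)}
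\le n\sum_{3\le j\le n/2}\Big(enp_2\,e^{-p_1(n-j)}\Big)^j.
\]
The expression in parentheses is at most $n^{-0.35}$ for $j\le n/10$, and at most $n^{-0.1}$ for all $j\le n/2$. So the right side is $o(1)$, and the proof of Theorem~\ref{process} is complete. \qed

\end{document}
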